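# A short proof that stable hypersurfaces in convex cones with homogeneous densities are spherical caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cañete and Rosales proved that, in a convex cone with a homogeneous density satisfying a curvature-dimension condition, every compact stable free boundary hypersurface is a spherical cap centered at the vertex. We give a short proof directly from the definition of stability. It uses a vector field whose weighted divergence vanishes pointwise, and one Taylor expansion of a determinant. The index form, the Jacobi operator and the approximation argument at the vertex are not needed.

## 1. Introduction

### The theorem

Let $n\ge1$. Let $M\subseteq\mathbb R^{n+1}$ be the closed cone over a connected region of $\mathbb S^n$ with smooth, possibly empty, boundary, and put $M^*=M\setminus\{0\}$. Let $f=e^\psi$ be a smooth density on $M^*$, homogeneous of degree $k\neq0$. Euler's identity gives $\langle\nabla\psi(x),x\rangle=k$. The curvature-dimension condition $\mathrm{Ric}_f^k\ge0$ means that
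$$
\nabla^2\psi(v,v)\le-\tfrac1k\langle\nabla\psi,v\rangle^2\qquad\text{for all }v\in\mathbb R^{n+1}.\tag{1}
$$

A *hypersurface* is a smooth immersion $X:\Sigma\to M$ of a compact orientable $n$-manifold, not necessarily connected, with $X(\partial\Sigma)\subset\partial M$. We write $N$ for a unit normal, $\nu$ for the inner conormal along $\partial\Sigma$, and $d\mu=f\,da$ for the weighted area element.

A *variation* is a smooth family of immersions $X_t$ with $X_0=X$ and $X_t(\partial\Sigma)\subset\partial M$. We only use variations that fix a neighborhood of $X^{-1}(0)$. The weighted area is $A(t)=\mu_t(\Sigma)$. The variation is *volume-preserving* if the flux
$$
F(t)=\int_\Sigma\langle\partial_tX_t,N_t\rangle\,d\mu_t
$$
vanishes identically. The hypersurface is *stationary* if $A'(0)=0$ for all volume-preserving variations, and *stable* if in addition $A''(0)\ge0$ for all of them. The remark in §2 matches these definitions with those of [CR].

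**Theorem.** *Let $M$ be convex and let $f$ satisfy (1). Suppose that either $k<-n$ and $X(\Sigma)\subset M^*$, or $k>0$. If $X$ is stable, then $X(\Sigma)$ is the intersection of $M$ with a round sphere centered at the vertex.*

### Previous work

This is the main theorem of Cañete and Rosales, as stated in the introduction of [CR]. They prove it in two parts:

- Their Theorem 5.6 treats immersions into $M^*$ with $k\ne-(n+1)$.
- Their Theorem 5.11 treats smooth embedded hypersurfaces that may contain the vertex, with $k>0$ and $n+k>2$.

I know of no other proof. Theirs follows the unweighted arguments of Barbosa and do Carmo [BdC], Morgan and Ritoré [MR], and Ritoré and Rosales [RR]. It inserts a test function into the free boundary second variation formula of Castro and Rosales [CaR]. The result is evaluated using the Jacobi equation for $\langle X,N\rangle$, Green's formula and a boundary identity from [RR]. The vertex requires capacity cutoffs, extensions of the divergence theorem and of the stability inequality, and integrability estimates for the curvature terms.

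For closed hypersurfaces without density, Wente [W] gave an elementary proof: he computed the area and volume of parallel hypersurfaces and then rescaled. Rosales [R] adapted that method to unweighted anisotropic area in convex cones, with the boundary kept away from the vertex. For $k>0$, Cabré, Ros-Oton and Serra [CRS] proved that the caps are isoperimetric, which does not classify stable immersions.

### What is new

The proof rests on two observations.

1. **A pointwise identity replaces the second variation machinery.** Let $H$ be the weighted mean curvature. The field $Y=N+\frac{H}{n+k}X$ has zero weighted divergence at every point, and its differential is tangential. Moving with velocity $Y$ therefore changes neither $d\mu$ nor $N$ to first order, and $A''(0)$ can be read off directly. Stability forces $Y=0$, which is the conclusion.

2. **A stationary hypersurface never contains the vertex when $k>0$.** For $n\ge2$ the reason is simply that $M$ contains no line. For curves we use a monotone quantity. No approximation is needed.

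The field $Y$ itself is not new. It is the initial velocity of Wente's deformation (see [CR, Lemma 5.4]), and its normal part is the test function of [BdC] and [CR]. The simplification comes from keeping its tangential part and using the pointwise identity.

The proof is self-contained. It also removes the restrictions $k\neq-(n+1)$, $n+k>2$ and embeddedness from the two theorems of [CR].

## 2. First variation

This section is standard (compare [BdC], [CaR]) and is included for completeness. All vector fields along $X$ in this section vanish near $X^{-1}(0)$, except in the definitions
$$
\operatorname{div}_fW=\operatorname{div}_\Sigma W+\langle\nabla\psi,W\rangle,\qquad H=-\operatorname{div}_fN .
$$
A variation with velocity $W$ has $A'(0)=\int_\Sigma\operatorname{div}_fW\,d\mu$. Split $W$ into tangential and normal parts and apply the divergence theorem to $fW^\top$. This gives
$$
\int_\Sigma\operatorname{div}_fW\,d\mu=-\int_\Sigma H\langle W,N\rangle\,d\mu-\int_{\partial\Sigma}\langle W,\nu\rangle f\,dl.\tag{2}
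$$

**Lemma.** *If $W$ is tangent to $\partial M$ along $\partial\Sigma$ and $\int_\Sigma\langle W,N\rangle\,d\mu=0$, then $W$ is the velocity of a volume-preserving variation.*

*Proof.* Let $\exp$ be the exponential map of a metric on $\mathbb R^{n+1}\setminus\{0\}$ that is a product near $\partial M\setminus\{0\}$, so that this hypersurface is totally geodesic. Fix a nonzero bump function $\zeta\ge0$ supported away from $\partial\Sigma\cup X^{-1}(0)$. For any smooth $s(t)$ with $s(0)=0$, the family
$$
X_t=\exp_X\big(tW+s(t)\zeta N\big)
$$
is a variation. Its flux has the form $\alpha(t,s)+\beta(t,s)s'$, where $\alpha(0,0)=0$ and $\beta(0,0)=\int\zeta\,d\mu>0$. Let $s$ solve $s'=-\alpha/\beta$. Then the flux vanishes and $s'(0)=0$. ∎

Suppose that $X$ is stationary. Then the right side of (2) vanishes for every $W$ as in the Lemma. Normal fields supported in the interior show that **$H$ is constant** on $\Sigma\setminus X^{-1}(0)$.

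The boundary integral in (2) must therefore vanish. This holds for arbitrary boundary values tangent to $\partial M$, since the zero mean condition can be arranged in the interior. Hence $\nu$ is the inner unit normal of $\partial M$. As $M$ is a convex cone, at each point of $\partial\Sigma\setminus X^{-1}(0)$ we obtain
$$
\langle X,\nu\rangle=0,\qquad\langle x,\nu\rangle\ge0\quad\text{for all }x\in M.\tag{3}
$$

**Remark on the definitions.** (a) In [CR], volume-preserving means that $V(t)=-\frac1{n+k+1}\int\langle X_t,N_t\rangle\,d\mu_t$ is constant. The field $f(x)x/(n+k+1)$ has divergence $f$ and is tangent to $\partial M$, so Stokes' theorem gives $V'=-F$. Thus the two notions agree, and ours also makes sense for $k=-(n+1)$.

(b) In [CR], interior points of $\Sigma$ may touch $\partial M$, and they move freely like any others: every mean-zero function is an admissible normal velocity. We do the same, extending $f$ smoothly across $\partial M$. Only the 2-jet of $f$ along $X$ matters. If there is no such contact, our variations can be kept inside $M$. For the boundary test above, choose $W$ near $\partial\Sigma$ tangent to the slices of the product neighborhood. Once orthogonality is known, it is automatic for small $t$.

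## 3. Proof of the Theorem when $0\notin X(\Sigma)$

**The field.** Put
$$
\lambda=\frac H{n+k},\qquad Y=N+\lambda X,\qquad B=dY=dN+\lambda I .
$$
Then $B$ is a symmetric endomorphism of $T\Sigma$. Since $\operatorname{div}_fN=-H$ and $\operatorname{div}_fX=n+k$, we have the key identity
$$
\operatorname{div}_fY=\operatorname{tr}B+\langle\nabla\psi,Y\rangle=0.\tag{4}
$$
By (3), $Y$ is tangent to $\partial M$ along $\partial\Sigma$. Formula (2) with $W=X$ gives
$$
\int_\Sigma\langle Y,N\rangle\,d\mu=\int_\Sigma\big(1+\lambda\langle X,N\rangle\big)\,d\mu=0 .
$$
So the Lemma provides a volume-preserving variation
$$
X_t=X+tY+\tfrac{t^2}2Z+O(t^3).
$$

**The expansion.** The tangential part of $dX_t$ is $I+tB+\frac{t^2}2(dZ)^\top+O(t^3)$. Its normal part is $O(t^2)$, so it affects the induced metric only at order $t^4$, and
$$
N_t=N+O(t^2).
$$
Using $\log\det(I+C)=\operatorname{tr}C-\frac12\operatorname{tr}(C^2)+O(|C|^3)$ and expanding $\psi(X_t)$, we find
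$$
\log\frac{d\mu_t}{d\mu}=t\operatorname{div}_fY+\frac{t^2}2\Big(\operatorname{div}_fZ-|B|^2+\nabla^2\psi(Y,Y)\Big)+O(t^3).
$$
The linear term vanishes by (4). Hence $d\mu_t=(1+O(t^2))\,d\mu$ and
$$
A''(0)=\int_\Sigma\Big(\operatorname{div}_fZ-|B|^2+\nabla^2\psi(Y,Y)\Big)\,d\mu.\tag{5}
$$

**The sign.** Since $N_t$ and $d\mu_t$ are constant to first order,
$$
0=F'(0)=\int_\Sigma\langle Z,N\rangle\,d\mu .
$$
On $\partial\Sigma$, the function $t\mapsto\langle X_t,\nu\rangle$ has a minimum at $t=0$ by (3), so $\langle Z,\nu\rangle\ge0$. As $H$ is constant, (2) now gives $\int_\Sigma\operatorname{div}_fZ\,d\mu\le0$. Also $\nabla^2\psi(Y,Y)\le-\frac1k(\operatorname{tr}B)^2$ by (1) and (4). Stability and (5) therefore yield
$$
0\le A''(0)\le-\int_\Sigma\Big(|B|^2+\tfrac1k(\operatorname{tr}B)^2\Big)\,d\mu .
$$
If $k>0$, the integrand is at least $|B|^2$. If $k<-n$, it is at least $(1+\frac nk)|B|^2$, because $(\operatorname{tr}B)^2\le n|B|^2$, and here $1+\frac nk>0$. In both cases $B=0$. Thus $Y$ is constant on each component of $\Sigma$.

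**The constant.** As in [CR, Lemma 5.8], consider a point of a given component where $|X|$ is largest. There $X$ is normal to $\Sigma$; at a boundary point this uses $\langle X,\nu\rangle=0$. So $Y=cX$ at that point for some $c\in\mathbb R$, and (4) gives
$$
0=\langle\nabla\psi,Y\rangle=ck .
$$
Hence $Y=0$ on every component. That is, $N=-\lambda X$, so $\lambda\ne0$ and $X(\Sigma)$ lies in the sphere $S$ of radius $1/|\lambda|$ centered at $0$.

Finally, $X:\Sigma\to S$ is a local diffeomorphism at interior points, and $X(\partial\Sigma)\subset\partial M$. So $X(\Sigma)\cap\operatorname{int}M$ is nonempty, open and closed in the connected set $S\cap\operatorname{int}M$. Taking closures gives $X(\Sigma)=S\cap M$. ∎

## 4. The vertex is never reached

The following proposition completes the proof of the Theorem. It does not use stability.

**Proposition.** *Let $M$ be convex, let $k>0$ and assume (1). If $X$ is stationary, then $0\notin X(\Sigma)$.*

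*Proof.* Put $w=f^{1/k}$ and $w(0)=0$. By (1),
$$
\nabla^2w=\tfrac wk\big(\nabla^2\psi+\tfrac1k\,d\psi\otimes d\psi\big)\le0\quad\text{on }M^* .
$$
By continuity, $w$ is concave on $M$. Hence $M$ contains no line through $0$: if $\pm v\in M^*$, then $0=2w(0)\ge w(v)+w(-v)>0$.

Suppose $X(p)=0$. For every smooth curve $c:[0,\varepsilon)\to\Sigma$ starting at $p$,
$$
(X\circ c)'(0)=\lim_{s\to0^+}X(c(s))/s\in M .
$$
So $M$ contains the linear space $dX(T_p\Sigma)$ if $p$ is an interior point, and $dX(T_p\partial\Sigma)$ if $p\in\partial\Sigma$. This forces $n=1$ and $p\in\partial\Sigma$. **For $n\ge2$ the proof is complete.**

It remains to exclude a planar arc $X:[0,L]\to M$, parametrized by arclength $s$, with $X(0)=0$ and $X\ne0$ on $(0,L)$. Choose polar coordinates in which $M=\{0\le\theta\le\theta_0\}$ and $X(L)$ lies on the closed ray $\theta=0$. Dots denote $d/ds$ and primes denote $d/d\theta$. After changing the signs of $N$ and $H$ if necessary, the unit tangent and normal satisfy
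$$
T=\dot r\,e_r+r\dot\theta\,e_\theta,\qquad N=\dot r\,e_\theta-r\dot\theta\,e_r,\qquad\dot T=\big(H+\langle\nabla\psi,N\rangle\big)N .
$$

*An auxiliary function.* Write $w=r\,\omega(\theta)$. Then $\omega>0$, and concavity means $\omega+\omega''\le0$. Let $\varphi$ solve the linear equation
$$
(\omega^k\varphi')'=-(k+1)\,\omega^k\varphi,\qquad\varphi(0)=1,\quad\varphi'(0)=0,\tag{6}
$$
on $[0,\theta_0]$, and put $U=r\varphi(\theta)$. Then
$$
\nabla U=\varphi\,e_r+\varphi'e_\theta,\qquad\nabla^2U=\frac{\varphi+\varphi''}r\,e_\theta\otimes e_\theta,\qquad\Delta U+\langle\nabla\psi,\nabla U\rangle=0,\tag{7}
$$
where the last equation is (6) rewritten.

We claim that $\varphi+\varphi''<0$. Put $a=-\varphi'/\omega$ and $b=\omega^k(\omega\varphi+\omega'\varphi')$. From (6),
$$
\varphi+\varphi''=-\frac{k\,b}{\omega^{k+1}},\qquad a'=\frac{(k+1)\,b}{\omega^{k+2}},\qquad b'=-(\omega+\omega'')\,\omega^{k+1}a .
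$$
We have $a(0)=0$ and $b(0)>0$. As long as $b$ stays positive, $a\ge0$ and so $b$ is nondecreasing. Hence $b>0$ throughout, which proves the claim.

*A monotone quantity.* Put $P=r^{k+1}\omega^k\varphi'/(k+1)$. Along the arc, (6) and (7) give
$$
\dot P=f\,(\varphi'\dot r-\varphi\,r\dot\theta)=f\langle\nabla U,N\rangle
$$
and
$$
\begin{aligned}
\frac d{ds}\big(f\langle\nabla U,T\rangle\big)&=f\Big(\langle\nabla\psi,\nabla U\rangle+\nabla^2U(T,T)+H\langle\nabla U,N\rangle\Big)\\
&=-f\,\nabla^2U(N,N)+H\dot P .
\end{aligned}
$$
Since $H$ is constant, the function $E=f\langle\nabla U,T\rangle-HP$ satisfies
$$
\dot E=-f\,(\varphi+\varphi'')\,\dot r^{\,2}/r\ \ge\ 0\qquad\text{on }(0,L).
$$
Moreover, $E$ is not constant, because $r$ is not constant.

However, $E$ tends to $0$ at both ends. At an end lying at the vertex, $f\to0$ and $P\to0$ while $\nabla U$ stays bounded. If $X(L)\neq0$, then at that end $\theta=0$, so $P=0$ and $\nabla U=e_r$, which is orthogonal to $T$ by (3). This contradiction proves the Proposition, and with it the Theorem. ∎
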